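\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vac}{\boldsymbol{1}}

\begin{document}
\title[$G_\infty$ structures by a change of coordinates]
{Homotopy Gerstenhaber Structures on Vertex Algebras by a Change of Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\'alvez, Gorbounov and Tonks that
the Lian--Zuckerman product and bracket on a non-negatively graded
topological vertex algebra extend to a $G_\infty$ structure. The structure
is obtained from a strict one by a single quadratic change of coordinates,
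with no obstruction theory. The same device extends the two operations,
non-canonically, when negative weights are allowed.
\end{abstract}
\maketitle

\section*{Introduction}

A homotopy algebra is a solution of infinitely many quadratic equations, and
one usually constructs it by solving them in turn. Taken together, however,
the equations only say that a certain coderivation has square zero, and this
property is invariant under conjugation. One can therefore start from an
obvious solution and try to move it to the desired one.

We apply this principle to a question from conformal field theory. Lian and
Zuckerman~\cite{LZ} defined a product and a bracket on any topological vertex
algebra $V$ and showed that they make its BRST cohomology a Gerstenhaber
algebra. The Lian--Zuckerman conjecture, formulated
in~\cite[Conjecture~2.3]{KVZ}, asks for a $G_\infty$ structure on $V$
extending these operations. A geometric approach is due to Huang and
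Zhao~\cite{HZ}; see~\cite[Section~4]{Vor} for the difficulties with the early
definition of $G_\infty$ algebras. Here the term has the meaning given to it
by Tamarkin and Tsygan~\cite{TT}.

In this sense the conjecture was proved by G\'alvez, Gorbounov and
Tonks~\cite[Theorem~4.4]{GGT}, for non-negative conformal weights and
fermionic degrees bounded in each weight. They deduce it from an abstract
extension theorem~\cite[Theorem~3.2]{GGT}. To prove the latter they introduce
partial $G_r$ structures, show by an argument adapted from~\cite{BFLS} that
the obstruction to extending such a structure is a cocycle, and construct
null-homotopies by induction on arity, weight and degree. G\'alvez-Carrillo,
Tonks and Vallette~\cite[Theorem~28]{GTV} later obtained a homotopy
Batalin--Vilkovisky structure for non-negative weights, again by obstruction
theory. We do not treat that refinement.

We reprove both theorems of~\cite{GGT}, as Theorems~\ref{main}
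and~\ref{vertexthm} below. Let $D$ be the $G_\infty$ structure which is the
given one in weight zero and consists of the differential alone in positive
weight. Let $\mu$ stand for the product and bracket, and $h$ for the homotopy
between the weight operator and zero. The required structure is
\[
\gamma=\Phi^{-1}D\,\Phi ,
\]
where $\Phi$ is the automorphism with linear part the identity, quadratic part
$\frac1s h\mu$ in each weight $s>0$, and no other components. All the
$G_\infty$ relations hold automatically, and one line shows that the binary
part of $\gamma$ is $\mu$. There are no obstructions to examine and no
induction. The hypotheses in~\cite[Theorem~3.2]{GGT} that $h^2=0$ and that the
degrees be bounded are not needed.

Conjugation by coalgebra automorphisms is a standard tool;
see~\cite[Section~2.1]{Pol} for $A_\infty$ algebras, and~\cite{DSV} for Koszul
operads, where it is used to prove the homotopy transfer theorem. Our
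construction reverses the familiar procedure of Sullivan~\cite{Sul} and
Kontsevich~\cite[Section~4.5]{Kon}, which splits a contractible factor off a
given structure by a change of coordinates. We use none of these theorems.
Homotopy transfer~\cite{Mar} from weight zero would in any case not prescribe
the binary operations. Our contribution is the observation that the one
explicit automorphism $\Phi$ does so.

Sections~\ref{graded} and~\ref{Ginf} contain definitions, and
Section~\ref{mainsec} the extension theorem. In Section~\ref{vertex} we verify
its hypotheses for vertex algebras directly from the commutator formula. In
Section~\ref{apps} we show that our structure coincides with that
of~\cite{GGT}, and consider algebras with negative weights.

\section{Graded algebra}\label{graded}

We work with $\Z$-graded vector spaces over a field of characteristic zero.
Elements and maps in formulas are homogeneous. We write $|x|$ for the degree,
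$\epsilon_{x,y}=(-1)^{|x||y|}$, and $W[k]_n=W_{n+k}$. The commutator of two
operators is $[f,g]=fg-\epsilon_{f,g}\,gf$.

Consider a space with a product of degree $0$ and a bracket $\{\;,\,\}$ of
degree $-1$, and put $\ad_x=\{x,-\}$. It is a \emph{Gerstenhaber algebra} if
\begin{enumerate}
\item[(G1)] the product is graded commutative and associative,
\item[(G2)] $\{x,y\}=-(-1)^{(|x|-1)(|y|-1)}\{y,x\}$,
\item[(G3)] $[\ad_x,\ad_y]=\ad_{\{x,y\}}$,
\item[(G4)] each $\ad_x$ is a graded derivation of the product.
\end{enumerate}
A differential $d$ of degree $1$ is \emph{compatible} with a product and
bracket if it is a graded derivation of the product and
$[d,\ad_x]=\ad_{dx}$. A Gerstenhaber algebra with a compatible differential is
a \emph{differential Gerstenhaber algebra}.

\section{$G_\infty$-algebras}\label{Ginf}

We use coalgebras, so that no finiteness assumption is necessary. For a graded
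vector space $V$ let
\[
C=C(V)=\bigoplus_{t\ge1}S^t\bigl(\mathsf{Lie}^c(V[1])[1]\bigr),
\]
where $\mathsf{Lie}^c$ denotes the cofree conilpotent Lie coalgebra. With its
coproduct and cobracket, $C$ is the cofree conilpotent Gerstenhaber coalgebra
on $V[2]$. Coderivations and coalgebra maps are understood to respect both
cooperations. The number of letters from $V$ defines the \emph{length} grading
$C=\bigoplus_{n\geq1}C_n$, with $C_1=V[2]$. If $V$ is finite dimensional then
$C_n$ is dual to the space $G_n(V[1]^*)$ of~\cite{GGT}.

Let $\pi\colon C\to C_1$ be the projection. The \emph{components} of a linear
map $F\colon C\to C$ are the maps $F_n=\pi F|_{C_n}$. A map $C_n\to C_1$ is
regarded as a map on $C$ which vanishes in the other lengths.

Derivations and endomorphisms of a free algebra may be prescribed arbitrarily
on generators. We need only the duals of these two facts
\cite[Chapters~5 and~6]{LV}.
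\begin{enumerate}
\item[(a)] Each $f\colon C\to C_1$ equals $\pi\hat f$ for a unique
coderivation $\hat f$. If $f$ is supported on $C_j$ then
$\hat f(C_n)\subseteq C_{n-j+1}$.
\item[(b)] Each $f\colon C\to C_1$ of degree zero equals $\pi\Phi$ for a
unique coalgebra endomorphism $\Phi$. If $f$ is the identity on $C_1$ then
$1-\Phi$ lowers length, so $\Phi$ has the inverse $\sum_{k\ge0}(1-\Phi)^k$.
\end{enumerate}
Both $\hat f$ and $\Phi$ act by applying $f$ to groups of letters. They
therefore preserve any additional grading, coming from $V$, which $f$
preserves. Note also that if $D$ is an odd coderivation then
$D^2=\frac12[D,D]$ is a coderivation, so $\pi D^2=0$ implies $D^2=0$.

\begin{defn}
A \emph{$G_\infty$ structure} on $V$ is a coderivation $\gamma$ of $C$ of
degree $1$ with $\gamma^2=0$. A \emph{$G_2$ structure} is a pair of degree $1$
maps $d\colon C_1\to C_1$ and $\mu\colon C_2\to C_1$ such that
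\[
d^2=0,\qquad d\mu+\mu\hat d=0 .
\]
We say that $\gamma$ \emph{extends} $(d,\mu)$ if $\gamma_1=d$ and
$\gamma_2=\mu$.
\end{defn}

We have $C_2=\Lambda^2(V[1])[1]\oplus S^2(V[2])$. On removing the suspensions,
$\mu$ becomes a graded commutative product together with a bracket
satisfying~(G2), and the two equations say that $d$ is a compatible
differential. The further equation $\mu\hat\mu=0$ on $C_3$ expresses
associativity, (G3) and~(G4). Thus, as usual, differential Gerstenhaber
algebras are the $G_\infty$ structures with $\gamma_n=0$ for $n\ge3$.

\section{Main theorem}\label{mainsec}

Let $V=\bigoplus_{s\ge0}V^s$ be a direct sum of graded vector spaces. We call
$s$ the \emph{weight}; it does not contribute to signs. Write $C^s$ for the
part of $C$ of total weight $s$, and $C^s_n=C^s\cap C_n$. As there are no
negative weights, $C^0=C(V^0)$.

\begin{thm}\label{main}
Let $(d,\mu)$ be a weight-preserving $G_2$ structure on $V$, and let
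$h\colon V\to V$ be a weight-preserving map of degree $-1$ with $dh+hd=s$ on
$V^s$. Let $\gamma^0$ be any $G_\infty$ structure on $V^0$ extending the
restriction of $(d,\mu)$. Then $(d,\mu)$ extends to a weight-preserving
$G_\infty$ structure $\gamma$ on $V$ which equals $\gamma^0$ on $C^0$. Its
remaining components are given by
\begin{equation}\label{formula}
\gamma_n=-\tfrac1s\,h\,\mu\,\hat\gamma_{n-1}
\qquad\text{on }C_n^s,\quad n\ge3,\ s>0 .
\end{equation}
\end{thm}

\begin{proof}
Define a coderivation $D$ and a coalgebra automorphism $\Phi$, both preserving
weight, by
\begin{align*}
\pi D&=\pi\gamma^0, & \pi\Phi&=\pi &&\text{on }C^0,\\
\pi D&=d\pi, & \pi\Phi&=\pi+\tfrac1s h\mu &&\text{on }C^s,\ s>0 .
\end{align*}
On $C^0$ we have $D=\gamma^0$ and $\Phi=1$. In positive weight
$\pi D^2=d\pi D=d^2\pi=0$. Hence $D^2=0$, and
\[
\gamma=\Phi^{-1}D\,\Phi
\]
is a $G_\infty$ structure equal to $\gamma^0$ on $C^0$.

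It remains to read off its components. On $C^s$, $s>0$, the identity
$\pi\Phi\gamma=\pi D\Phi$ says
\[
\pi\gamma=d\pi+\tfrac1s\,(dh\mu-h\mu\gamma).
\]
In length $1$ this is $\gamma_1=d$. In length $2$ it is therefore
\[
\gamma_2=\tfrac1s\,(dh\mu-h\mu\hat d)=\tfrac1s\,(dh+hd)\mu=\mu .
\]
In length $n\ge3$ it is~\eqref{formula}, since the part of $\gamma$ which maps
$C_n$ to $C_2$ is $\hat\gamma_{n-1}$.
\end{proof}

\section{Vertex algebras and BRST cohomology}\label{vertex}

We refer to~\cite{Kac} for vertex superalgebras and to~\cite[Section~4]{GGT}
for topological ones, and list the properties that we use. A topological
vertex algebra $V=\bigoplus_sV^s$ is graded by conformal weight $s$ and by
fermionic degree $|\cdot|$, and the latter determines the parity. It has
products $a_{(n)}b$, $n\in\Z$, of degree zero, with
$V^i{}_{(n)}V^j\subseteq V^{i+j-n-1}$, and a vacuum $\vac\in V^0$ with
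$a_{(-1)}\vac=a$. The products satisfy the commutator formula
\begin{equation}\label{comm}
[a_{(m)},b_{(n)}]=\sum_{j\ge0}\binom mj\,(a_{(j)}b)_{(m+n-j)} .
\end{equation}
In particular $[a_{(0)},b_{(n)}]=(a_{(0)}b)_{(n)}$, that is, each $a_{(0)}$ is
a derivation of all the products. There are elements $L,G,Q$ of weights
$2,2,1$ and degrees $0,-1,1$ such that the operators
\[
d=Q_{(0)},\qquad g=G_{(0)},\qquad h=G_{(1)},\qquad T=L_{(0)}
\]
satisfy
\[
d^2=h^2=0,\qquad [d,g]=T,\qquad [d,h]=L_{(1)},\qquad L_{(1)}|_{V^s}=s .
\]

We also need the familiar identities
\begin{equation}\label{familiar}
(Tx)_{(0)}=0,\qquad g^2=0 .
\end{equation}
They follow from the above. For $x\in V^s$, formula~\eqref{comm} gives
\[
(s-n)\,x_{(n-1)}=[L_{(1)},x_{(n-1)}]=(Tx)_{(n)}+s\,x_{(n-1)},
\]
so $[T,x_{(n)}]=(Tx)_{(n)}=-n\,x_{(n-1)}$. The case $n=0$ is the first
identity. Moreover $[T,h]=-g$ and $[T,g]=0$, whence $2g^2=[T,[T,h^2]]=0$.

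The \emph{Lian--Zuckerman operations} are
\[
x\bullet y=x_{(-1)}y,\qquad \{x,y\}=(-1)^{|x|}(gx)_{(0)}y .
\]
Both preserve weight. The conjecture, as stated in~\cite[Conjecture~4.2]{GGT},
is that $d$ and the symmetrized operations
\begin{equation}\label{symm}
\tfrac12\bigl(x\bullet y+\epsilon_{x,y}\,y\bullet x\bigr),\qquad
\tfrac12\bigl(\{x,y\}-(-1)^{(|x|-1)(|y|-1)}\{y,x\}\bigr)
\end{equation}
extend to a $G_\infty$ structure. The next lemma is known from~\cite{LZ}
and~\cite[Lemma~4.3]{GGT}. We include a direct proof, which does not require
the chain homotopies of~\cite{LZ}.

\begin{lem}\label{zero}
Let $V$ be a topological vertex algebra.
\begin{enumerate}
\item The differential $d$ is compatible with $\bullet$ and $\{\;,\,\}$.
\item If $V$ has no negative weights, these operations make $V^0$ a
differential Gerstenhaber algebra.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $d=Q_{(0)}$ is a derivation of $\bullet$, and
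by~\eqref{familiar}
\[
[d,\ad_x]=(-1)^{|x|}(dgx)_{(0)}=(-1)^{|x|}(Tx-gdx)_{(0)}=\ad_{dx}.
\]

(2) Axiom (G4) holds because $(gx)_{(0)}$ is a derivation. Since $g$ is a
derivation of square zero, $g\{x,y\}=-(gx)_{(0)}gy$. This gives (G3):
\[
\ad_{\{x,y\}}=(-1)^{|x|+|y|}\bigl((gx)_{(0)}gy\bigr)_{(0)}=[\ad_x,\ad_y].
\]

Now let $x,y,z\in V^0$. For $j\ge0$ the element $x_{(j)}y$ has negative weight
and so vanishes. By~\eqref{comm},
$x\bullet(y\bullet z)=\epsilon_{x,y}\,y\bullet(x\bullet z)$. Taking $z=\vac$
gives commutativity, and then
\[
(x\bullet y)\bullet z
=\epsilon_{x,z}\epsilon_{y,z}\,z\bullet(x\bullet y)
=\epsilon_{y,z}\,x\bullet(z\bullet y)
=x\bullet(y\bullet z).
\]
This proves (G1). Finally, \eqref{comm} gives
$[h,x_{(-1)}]=(gx)_{(0)}+(hx)_{(-1)}$, that is,
\[
(-1)^{|x|}\{x,y\}=h(x\bullet y)-(hx)\bullet y-(-1)^{|x|}x\bullet(hy).
\]
By commutativity, exchanging $x$ and $y$ multiplies the right hand side by
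$\epsilon_{x,y}$. This is (G2).
\end{proof}

\begin{thm}\label{vertexthm}
Let $V$ be a $\Z_{\ge0}$-graded topological vertex algebra. Then $d$ and the
operations~\eqref{symm} extend to a $G_\infty$ structure on $V$, whose higher
components vanish in weight zero and are given by~\eqref{formula}, with
$h=G_{(1)}$, in positive weight. This structure restricts to the Gerstenhaber
structure on $V^0$ and induces the Lian--Zuckerman structure on $H^*(V,d)$.
\end{thm}

\begin{proof}
Symmetrization preserves compatibility with $d$, so by Lemma~\ref{zero}(1) the
operations~\eqref{symm} define a $G_2$ structure. By Lemma~\ref{zero}(2) they
agree on $V^0$ with $\bullet$ and $\{\;,\,\}$, and define there a $G_\infty$
structure $\gamma^0$ with no higher components. Apply Theorem~\ref{main}. Since
$h/s$ contracts $V^s$ for $s>0$, every cohomology class is represented in
$V^0$, and the last assertion follows.
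\end{proof}

\section{Applications}\label{apps}

We first compare our structure with the one already known.

\begin{prop}
Suppose in Theorem~\ref{main} that $h^2=0$. Then $\gamma$ is the only
weight-preserving extension of $(d,\mu)$ and $\gamma^0$ whose components of
length $n\ge3$ and positive weight take values in $\ker h$. Under the
hypotheses of~\cite[Theorem~3.2]{GGT} it is the structure constructed there.
\end{prop}

\begin{proof}
By~\eqref{formula}, $\gamma$ has the stated property. If $\gamma'$ is any
extension with this property, then on $C_n^s$, for $n\ge3$ and $s>0$,
\[
0=h\pi\gamma'\gamma'=hd\gamma'_n+h\mu\hat\gamma'_{n-1}
=s\gamma'_n+h\mu\hat\gamma'_{n-1}.
\]
So $\gamma'$ satisfies~\eqref{formula} and equals $\gamma$. In~\cite{GGT} the
transposes of the components in question are defined by a formula which begins
by applying the transpose of $h$. These components therefore take values in
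$\operatorname{im}h\subseteq\ker h$.
\end{proof}

In the situation of Theorem~\ref{vertexthm} the coderivation $D$ has no
components of length greater than two. The equation $\Phi\gamma=D\Phi$ thus
identifies the structure of~\cite{GGT} up to isomorphism.

\begin{cor}
The $G_\infty$ algebra of Theorem~\ref{vertexthm} is $G_\infty$-isomorphic,
via $\Phi$, to the differential Gerstenhaber algebra
$V^0\times\bigoplus_{s>0}V^s$, in which the second factor has zero product and
bracket.\qed
\end{cor}

\subsection{Negative weights}

If arbitrary choices are permitted, the cohomology itself can play the role of
$V^0$.

\begin{prop}\label{general}
Let $(d,\mu)$ be a $G_2$ structure on a graded vector space $V$. If the induced
operations make $H^*(V,d)$ a Gerstenhaber algebra, then $(d,\mu)$ extends to a
$G_\infty$ structure.
\end{prop}

\begin{proof}
Choose a splitting of complexes $V=H\oplus K$ with $d|_H=0$ and $K$ acyclic.
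Give $H$ the operations of $H^*(V,d)$, and let the product and bracket vanish
when an argument lies in $K$. This is a differential Gerstenhaber algebra, with
coderivation $D=\hat d+\hat\nu$, say. By the K\"unneth formula the cohomology
of $(C_2,\hat d)$ is $C_2(H)$, so $\mu$ and $\nu$ induce the same map in
cohomology. As we are over a field, $\mu-\nu=d\xi-\xi\hat d$ for some
$\xi\colon C_2\to C_1$ of degree zero.

Define $\Phi$ by $\pi\Phi=\pi+\xi$ and put $\gamma=\Phi^{-1}D\Phi$. In lengths
$1$ and $2$ the identity $\pi\Phi\gamma=\pi D\Phi$ gives $\gamma_1=d$ and
$\gamma_2+\xi\hat d=d\xi+\nu$. Hence $\gamma_2=\mu$.
\end{proof}

The theorem of Lian and Zuckerman~\cite{LZ} states that $\bullet$ and
$\{\;,\,\}$ induce a Gerstenhaber structure on the cohomology of every
topological vertex algebra. The operations~\eqref{symm} then induce the same
structure. By Lemma~\ref{zero}(1) and Proposition~\ref{general}, the conjecture
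in the form~\cite[Conjecture~4.2]{GGT} therefore holds with no restriction on
the weights. That form prescribes only the differential and the binary
operations. The extension just obtained depends on choices and is formal by
construction, and we do not claim that it agrees with any structure arising
from the geometry of conformal field theory.

\end{document}
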